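\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aH}{\mathcal{H}}
\newcommand{\aK}{\mathcal{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
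\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\begin{document}

\title[Existence of Universal Coefficient Spectral Sequences]
{The Existence Problem for Universal Coefficient and K\"unneth
Spectral Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the universal coefficient and K\"unneth spectral sequences
formulated by Adams do not exist for general ring spectra, and that no
finite amount of higher associativity and commutativity restores them.
For modules coherent to order $k$, we construct the universal coefficient
spectral sequences in homological dimension at most $k$ and show that
this bound is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a ring spectrum and $M$ an $E$-module spectrum, both understood
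in the stable homotopy category. In 1969, Adams
\cite[Lecture~1]{AdamsLectures} formulated what the universal coefficient
and K\"unneth theorems should say in this generality. The basic statements
ask for spectral sequences
\[
\Tor^{E_*}(M_*,E_*X)\Longrightarrow M_*X
\qquad\text{and}\qquad
\Ext_{E_*}(E_*X,M_*)\Longrightarrow M^*X,
\]
of which the first specializes to a K\"unneth spectral sequence
\[
\Tor^{E_*}(E_*Y,E_*X)\Longrightarrow E_*(Y\sma X).
\]

Two sufficient conditions for their existence are well established.
Extending the method of Atiyah \cite{Atiyah}, Adams constructed them when
$E$ is a colimit of finite spectra whose duals have projective
$E$-homology \cite{AdamsLectures}, \cite[III.13]{AdamsBlue}. This covers
$MU$, $KU$, and $KO$, for example. Robinson \cite{RobTor,RobExt} and
Elmendorf, Kriz, Mandell, and May \cite[IV.4]{EKMM} constructed them when
$E$ and $M$ have $A_\infty$ structures. Without such structures the
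cofiber of a map of modules has no evident module structure, and the
construction stops; see \cite[\S7]{Christensen}. The statements themselves
involve no higher structure, however, and to our knowledge it has remained
undecided whether they need any hypothesis at all. We show here that they
do.

Our results also address the rings and modules that lie between the
homotopical ones and the structured ones. For $k\geq1$, let $h_k\Sp$ be
the homotopy $k$-category of spectra, in which the mapping spaces retain
their homotopy groups in degrees less than $k$. We call algebras,
commutative algebras, and modules in $h_k\Sp$ \emph{$k$-coherent}. The
$1$-coherent rings and modules are exactly those considered by Adams. In
general, a $k$-coherent associative multiplication amounts to an $A_{k+1}$
structure that admits an extension to an $A_{k+2}$ structure (see
\cite[\S4.1.6]{HA}; we do not use this comparison).

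Write $\Tor_{[n]}$ and $\Ext^{[n]}$ for the parts of $\Tor$ and $\Ext$ in
total degree $n$. The first theorem shows that the proposed $\sE^2$-terms
can be too small to converge to the proposed targets.

\begin{theorem}[Nonexistence]
Let $p$ be a prime and let $k\geq1$. There is a finite $p$-torsion
spectrum $X$ with the following properties.
\begin{enumerate}
\item[(a)] There are a connective $E_\infty$ ring spectrum $R$, a
$k$-coherent $R$-module $M$, and integers $n,n'$ such that
\begin{gather*}
\Tor^{R_*}_{[n]}(M_*,R_*X)=0\quad\text{but}\quad M_nX\neq0,\\
\Ext_{R_*}^{[n']}(R_*X,M_*)=0\quad\text{but}\quad M^{n'}X\neq0.
\end{gather*}
\item[(b)] There are a connective commutative $k$-coherent ring spectrum
$E$, with $E_*$ finitely generated as a $\Z_{(p)}$-module, and integers
$n,n'$ such that
\begin{gather*}
\bigl|\Tor^{E_*}_{[n]}(E_*X,E_*X)\bigr|<\bigl|E_n(X\sma X)\bigr|<\infty,\\
\bigl|\Ext_{E_*}^{[n']}(E_*X,E^{-*}X)\bigr|
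<\bigl|E^{n'}(X\sma X)\bigr|<\infty.
\end{gather*}
\end{enumerate}
\end{theorem}

Since the obstruction is the order of a finite group, it rules out every
spectral sequence with these terms, natural or not. Finite coherence does
have a positive consequence, and the next two theorems determine its exact
range in terms of the homological dimension of $M_*$.

\begin{theorem}[Existence]
Let $E$ be a $k$-coherent ring spectrum and $X$ a spectrum.
\begin{enumerate}
\item[(a)] If $M$ is a $k$-coherent right $E$-module and $M_*$ has
projective dimension at most $k$, there is a strongly convergent spectral
sequence
\[
\sE^2_{s,t}=\Tor^{E_*}_{s,t}(M_*,E_*X)\quad\Longrightarrow\quad M_{s+t}X.
\]
\item[(b)] If $M$ is a $k$-coherent left $E$-module and $M_*$ has
injective dimension at most $k$, there is a strongly convergent spectral
sequence
\[
\sE_2^{s,t}=\Ext_{E_*}^{s,t}(E_*X,M_*)\quad\Longrightarrow\quad M^{s+t}X.
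\]
\end{enumerate}
Both are natural in $X$, and their edge homomorphisms are given by the
product and the Kronecker pairing, respectively.
\end{theorem}

\begin{theorem}[Optimality]
For every $k\geq1$, there are a connective $A_\infty$ ring spectrum $R$, a
$k$-coherent right $R$-module $M$ with $M_*$ of projective dimension
$k+1$, and a finite spectrum $X$ for which no spectral sequence
$\Tor^{R_*}(M_*,R_*X)\Rightarrow M_*X$ exists. The $\Ext$ spectral
sequence likewise fails for a $k$-coherent left $R$-module whose homotopy
has injective dimension $k+1$.
\end{theorem}

All of the counterexamples come from one observation. Consider a map from a
$(k+1)$-dimensional cube of spectra to a cube concentrated at the terminal
vertex. The initial vertex of the source imposes a single condition on
such a map, and this condition lies in $\pi_k$ of a mapping space. It
therefore disappears in the homotopy $k$-category. Cubes can be read as
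modules over a polynomial algebra, so we obtain $k$-coherent maps of
modules, and then of rings, that have no structured counterpart. The
initial vertex still takes part in the computation of $\Tor$, where it can
be made to cancel a class needed in the target.

\begin{remark}
The case $k=1$ of the Existence Theorem is elementary, and we claim no
novelty for it. The Optimality Theorem concerns the universal coefficient
spectral sequences, and its ring is not commutative. We do not determine
whether the bound can be raised for commutative rings, for the K\"unneth
spectral sequences alone, or when it is imposed on the global dimension of
$E_*$.
\end{remark}

\subsection*{Organization}
Section~\ref{seceight} applies the theorems above to the full list of
statements proposed by Adams. Section~\ref{seccoh} collects the facts we
need about $k$-coherent rings and modules, and Section~\ref{secres} uses
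them to prove the Existence Theorem. The observation about cubes is made
precise in Section~\ref{seccube}. The two parts of the Nonexistence
Theorem occupy Sections~\ref{secuct} and~\ref{seckun}, and
Section~\ref{secopt} proves the Optimality Theorem. The appendix supplies
generalized Moore spectra in the exact form used in the examples.

\subsection*{Notation and conventions}
We use the language of $\infty$-categories \cite{HTT,HA}, and all
constructions on spectra are derived. Function spectra are written
$F(-,-)$. The total cofiber and total fiber of a cube are written $\tcof$
and $\tfib$.

To say that a spectral sequence $\sE^2_{s,t}\Rightarrow A_{s+t}$
\emph{exists} means that there are differentials
$d^r\colon\sE^r_{s,t}\to\sE^r_{s-r,t+r-1}$ for $r\geq2$, each page being
the homology of the previous one, such that $\sE^\infty$ in total degree
$n$ is the associated graded group of an exhaustive Hausdorff filtration
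of $A_n$. The cohomological case is analogous. The groups that matter in
the counterexamples are finite, so finer distinctions of convergence do
not arise.

\subsection*{Grading conventions}
Modules are graded homologically. A complex $Y$ of graded modules has a
homological degree (or filtration) $s$ and an internal degree $t$. Its
total degree is $s+t$, and $\aH_{[n]}(Y)$ denotes its homology in total
degree $n$. The suspension $\Sigma$ shifts internal degree. The group
$\Ext^{s,t}$ is derived from homomorphisms that lower degree by $t$. For a
right module $V$, the left module $V^\vee$ is given by
$(V^\vee)_j=\Hom(V_{-j},\Q/\Z)$, so that
\begin{equation}\label{dual}\tag{$*$}
\Ext^{s,t}(W,\Sigma^cV^\vee)\iso\Hom(\Tor_{s,t+c}(V,W),\Q/\Z).
\end{equation}

\section{The eight spectral sequences}\label{seceight}

Adams lists four universal coefficient statements and four K\"unneth
statements. In our conventions, the universal coefficient statements are
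\begin{alignat*}{2}
&\text{(U1)}\quad\Tor^{E_*}(M_*,E_*X)\Rightarrow M_*X,&\qquad
&\text{(U2)}\quad\Ext_{E_*}(E_*X,M_*)\Rightarrow M^*X,\\
&\text{(U3)}\quad\Tor^{E_*}(M_*,E^{-*}X)\Rightarrow M^{-*}X,&\qquad
&\text{(U4)}\quad\Ext_{E_*}(E^{-*}X,M_*)\Rightarrow M_{-*}X.
\end{alignat*}
In (U3) and (U4) we take $X$ to be finite. These two are then (U1) and
(U2) for the Spanier--Whitehead dual of $X$. Substituting $Y\sma E$ for
$M$ in (U1) and (U4), and $F(Y,E)$ for $M$ in (U2) and (U3), produces the
K\"unneth statements
\begin{align*}
&\text{(K1)}\quad\Tor^{E_*}(E_*Y,E_*X)\Rightarrow E_*(Y\sma X),\\
&\text{(K2)}\quad\Ext_{E_*}(E_*X,E^{-*}Y)\Rightarrow E^*(Y\sma X),\\
&\text{(K3)}\quad\Tor^{E_*}(E^{-*}Y,E^{-*}X)\Rightarrow E^{-*}(Y\sma X),\\
&\text{(K4)}\quad\Ext_{E_*}(E^{-*}X,E_*Y)\Rightarrow E_{-*}(Y\sma X).
\end{align*}

Part~(b) of the Nonexistence Theorem contradicts (K1) and (K2) with $Y=X$.
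Replacing $X$ by its dual contradicts (K3) and (K4). When $E$ is
$k$-coherent, so are the modules $Y\sma E$ and $F(Y,E)$, and the four
universal coefficient statements fail as well. A single ring spectrum thus
refutes the whole list.

\begin{thm}
For every $k\geq1$, there is a connective commutative $k$-coherent ring
spectrum for which each of \textup{(U1)--(U4)} and \textup{(K1)--(K4)} is
false, even for finite spectra and $k$-coherent modules. In particular,
each is false for a homotopy associative and homotopy commutative ring
spectrum.
\end{thm}

After suspension, the finite spectra involved are suspension spectra of
finite complexes, so it does not help to restrict attention to spaces.

In the other direction, the same substitutions in the Existence Theorem
give the following result. For the case of $E_*X$ in part~(b), use the
opposite ring.

\begin{thm}
Let $E$ be a $k$-coherent ring spectrum.
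\begin{enumerate}
\item[(a)] If the left and right global dimensions of $E_*$ are at most
$k$, then all eight statements hold, for all $k$-coherent modules $M$.
\item[(b)] If either the right module $E_*Y$ or the left module $E_*X$ has
projective dimension at most $k$, then \textup{(K1)} holds.
\end{enumerate}
\end{thm}

\section{Coherent rings and modules}\label{seccoh}

For an $\infty$-category $\aC$, the homotopy $k$-category $h_k\aC$ has the
objects of $\aC$, and its mapping spaces are the $(k-1)$-truncations of
those of $\aC$ \cite[\S2.3.4]{HTT}. The construction preserves products.
It carries symmetric monoidal structures, actions of monoidal
$\infty$-categories, and lax symmetric monoidal functors to structures of
the same kinds, compatibly with the functors $\aC\to h_k\aC\to
h_{k-1}\aC$.

\begin{defn}
A \emph{$k$-coherent ring spectrum} is an associative algebra in $h_k\Sp$.
A \emph{commutative} one is a commutative algebra in $h_k\Sp$, and a
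\emph{$k$-coherent module} is a module in $h_k\Sp$.
\end{defn}

Let $\aC$ be the $\infty$-category of modules over an $E_\infty$ ring
spectrum, and let $\aA$ be $\aC$ or $h_k\aC$. Then $\aA$ is additive and
has coproducts, given by wedges, over which the tensor product
distributes. Although $h_k\aC$ has few other colimits, we can borrow them
from a larger category. Working in a larger universe, let $\widehat\aA$ be
the $\infty$-category of functors $\aA^{\mathrm{op}}\to\Sp$ that take
countable coproducts to products. Day convolution makes it a stable
presentably symmetric monoidal $\infty$-category. The mapping spaces of
$\aA$ are the infinite loop spaces of connective spectra, and the
resulting Yoneda functor $\aA\to\widehat\aA$ is fully faithful and
symmetric monoidal and preserves countable coproducts. The functor
$\aC\to h_k\aC$ extends to a symmetric monoidal, colimit preserving
functor between these envelopes.

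Two constructions will be imported from the envelope. The first is the
trivial square-zero extension $U\oplus N$ of a commutative algebra $U$ by
a module $N$, or of an associative algebra by a bimodule. It is the part
of weight at most one of the free graded $U$-algebra on $N$ placed in
weight one. Its underlying object is $U\vee N$, so it lies in $\aA$ if $U$
and $N$ do. It is functorial in the pair $(U,N)$ and is preserved by
$\aC\to h_k\aC$.

The second is the cofree module. Function spectra are internal function
objects in $h_k\Sp$ and in its envelope. Hence, for a $k$-coherent ring
spectrum $E$, the forgetful functor from left $E$-modules to $h_k\Sp$ has
the right adjoint $F(E,-)$.

Finally, we need to know how much structure passes to a fiber. The
categorical equivalence in the following proof is a case of a result of
Raptis \cite{Raptis}.

\begin{lem}\label{fiber}
Let $j\geq2$, let $E$ be a $j$-coherent ring spectrum, and let
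$f\colon M\to N$ be a map of $j$-coherent left (or right) $E$-modules. The
fiber $M'$ and the cofiber $N'$ of the underlying map of spectra are
$(j-1)$-coherent $E$-modules in such a way that $M'\to M$ and $N\to N'$
are maps of $(j-1)$-coherent modules.
\end{lem}

\begin{proof}
The functor $\Fun(\Delta^1,\Sp)\to\Fun(\Delta^1,h_j\Sp)$ is essentially
surjective. On mapping spaces it has the form
\[
A\times_CB\longrightarrow
\tau_{\leq j-1}A\times_{\tau_{\leq j-1}C}\tau_{\leq j-1}B
\]
for a diagram $A\to C\leftarrow B$ of infinite loop spaces. By the
Mayer--Vietoris sequence and the five lemma, this is an isomorphism on
$\pi_i$ for $i\leq j-2$. We obtain an equivalence
\[
h_{j-1}\Fun(\Delta^1,\Sp)\simeq h_{j-1}\Fun(\Delta^1,h_j\Sp)
\]
of $\infty$-categories with an action of $h_{j-1}\Sp$. The map $f$ is an
$E$-module in $\Fun(\Delta^1,h_j\Sp)$, and so it determines an $E$-module
in $h_{j-1}\Fun(\Delta^1,\Sp)$. The endofunctors of $\Fun(\Delta^1,\Sp)$
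that send $M\to N$ to $M'\to M$ and to $N\to N'$ are $\Sp$-linear, because
the smash product is exact. Applying $h_{j-1}$ to them gives functors that
preserve $E$-modules.
\end{proof}

\section{Resolutions of finite length}\label{secres}

We prove the Existence Theorem by realizing an algebraic resolution of
$M_*$ by a tower of spectra. For structured modules, this is the method of
\cite[IV.5]{EKMM} in the projective case; in the injective case we follow
Lewis and Mandell \cite[\S\S5--6]{LewisMandell}. In our setting each stage
of the tower costs one order of coherence, by Lemma~\ref{fiber}.

\begin{proof}[Proof of part \textup{(a)} of the Existence Theorem]
Choose a resolution
\[
0\to V_k\to\cdots\to V_0\to M_*\to0
\]
with $V_k$ projective and the other terms free. Adding a suitable free
module to $V_k$ and $V_{k-1}$ (the Eilenberg swindle), we may assume that
$V_k$ is free too. Write $V_s=\pi_*(W_s\sma E)$ with $W_s$ a wedge of
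spheres. At each level of coherence, homotopy classes of module maps out
of $W_s\sma E$ correspond bijectively to $E_*$-linear maps out of $V_s$.

Set $M_0=M$. Suppose that $s\leq k-1$ and that $M_s$ is a
$(k-s)$-coherent module whose homotopy is the $s$-th syzygy of the
resolution. Realize $V_s\to\pi_*M_s$ by a module map, and form the fiber
sequence
\begin{equation}\label{tower}
M_{s+1}\longrightarrow W_s\sma E\longrightarrow M_s.
\end{equation}
The homotopy of $M_{s+1}$ is the next syzygy. If $s\leq k-2$,
Lemma~\ref{fiber} makes the first arrow a map of $(k-s-1)$-coherent
modules, and the induction continues.

If $s=k-1$, realize $V_k\to V_{k-1}$ by a module map. Its composite with
$W_{k-1}\sma E\to M_{k-1}$ is a map of $1$-coherent modules that has free
source and is zero on homotopy groups, so it is null. Any resulting lift
$W_k\sma E\to M_k$ is an isomorphism on homotopy groups. We therefore have
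fiber sequences \eqref{tower} for $0\leq s\leq k$, with $M_{k+1}=0$, and
each composite $W_{s+1}\sma E\to M_{s+1}\to W_s\sma E$ is a map of
$1$-coherent modules realizing the differential of $V_*$.

Smashing \eqref{tower} with $X$ gives an exact couple. The product map
\[
V_s\otimes_{E_*}E_*X\longrightarrow\pi_*(W_s\sma E\sma X)=\sE^1_{s,*}
\]
is an isomorphism and is natural for maps of $1$-coherent modules. This
identifies $d^1$, the $\sE^2$-term, and the edge homomorphism. Convergence
is strong because the tower is finite.
\end{proof}

\begin{proof}[Proof of part \textup{(b)} of the Existence Theorem]
For a graded divisible group $\Delta$, Brown representability provides a
spectrum $\bI_\Delta$ with $[Y,\bI_\Delta]=\Hom(\pi_*Y,\Delta)$, as in
\cite{BrownComenetz}. The cofree module $F(E,\bI_\Delta)$ has as its
homotopy the injective module $V=\Hom_\Z(E_*,\Delta)$. By adjunction,
homotopy classes of module maps into $F(E,\bI_\Delta)$ correspond
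bijectively to $E_*$-linear maps into $V$, and the Kronecker pairing
\[
F(E,\bI_\Delta)^*X\longrightarrow\Hom^*_{E_*}(E_*X,V)
\]
is an isomorphism.

Every $E_*$-module embeds in a module $V$ of this form. So $M_*$ has an
injective resolution $V^0\to\cdots\to V^k$ whose terms are of this form,
except that $V^k$ is only a summand of such a module $V$. Since
$V^k\times V^{\N}\iso V^{\N}$, adding $V^{\N}$ to the last two terms
removes the exception. Let $J^s$ be the cofree module realizing $V^s$.

Starting with $M^0=M$, form cofiber sequences $M^s\to J^s\to M^{s+1}$.
Lemma~\ref{fiber} makes $M^s$ a $(k-s)$-coherent module for $s\leq k-1$.
The composite $M^{k-1}\to J^{k-1}\to J^k$ is a module map into a cofree
module and is zero on homotopy groups. It is thus null, and we obtain an
equivalence $M^k\to J^k$. Applying $F(X,-)$ to this finite tower gives an
exact couple with $\sE_1$ complex $\Hom_{E_*}(E_*X,V^*)$, and the
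assertions follow as in part~(a).
\end{proof}

\section{Cubes of $MU$-modules}\label{seccube}

From now on, fix a prime $p$ and an integer $k\geq1$. Let $P=MU_{(p)}$,
let $\aC$ be the $\infty$-category of $P$-modules, and write $\otimes$ for
the smash product over $P$ and for the tensor product over $P_*$. The
spectrum $H=H\Fp$ is an $E_\infty$ $P$-algebra. Since the forgetful functor
$\aC\to\Sp$ is lax symmetric monoidal, algebras and modules in $h_k\aC$
are in particular $k$-coherent rings and modules.

The ring $P_*$ is polynomial over $\Z_{(p)}$ on generators of positive
even degree, which we choose to include the Hazewinkel generators
$v_1,v_2,\ldots$ of $BP_*\subset P_*$. The finite spectra in our examples
are provided by the following proposition, proved in the appendix.

\begin{prop}\label{moore}
For each $\ell\geq0$, there are elements $x_0=p$ and $x_i=v_i^{a_i}$ for
$1\leq i\leq\ell$, and a connective finite $p$-torsion spectrum $X$, such
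that
\[
P\sma X\simeq P/x_0\otimes\cdots\otimes P/x_\ell
\]
as $P$-modules. Each exponent $a_i\geq1$ can be taken arbitrarily large
once the previous ones are chosen.
\end{prop}

Put $e_i=|x_i|+1$, so that $e_0=1$, and put $e_I=\sum_{i\in I}e_i$.
Multiplication by $x_i$ on $P/x_i$ is null on the bottom cell, so it comes
from $\pi_{2|x_i|+1}(P/x_i)=0$. It is therefore null on $C\sma X$ for
every $P$-module $C$. It is also null on the $P$-algebra $H$. The cofiber
sequences defining the $P/x_i$ consequently split after tensoring with any
of these modules, which gives the following lemma.

\begin{lem}\label{split}
Let $C'$ be $H$ or a module of the form $C\sma X$, and let
$I\subset\{0,\ldots,\ell\}$. Then
\[
C'\otimes\bigotimes_{i\in I}P/x_i\simeq
\bigvee_{I'\subset I}\Sigma^{e_{I'}}C'.
\]
The bottom cell gives the inclusion of the summand $I'=\emptyset$, and the
top cell gives the projection onto the summand $I'=I$. In particular,
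$H_*X$ has a basis with one element of degree $e_I$ for each
$I\subset\{0,\ldots,\ell\}$.
\end{lem}

Next we turn diagrams into modules by a Rees construction (compare
\cite[\S3]{Rotation}). Let $T=\{1,\ldots,k+1\}$, and let $\Gamma=\N^T$ with
the product order. For $w\in\Gamma$, let $|w|$ be the sum of its
coordinates. We identify a subset of $T$ with its characteristic function,
so that a functor on $\Gamma$ restricts to a $(k+1)$-cube. Let $C[w]$
denote the functor with value $C$ at $w$ and value zero elsewhere. Given an
even integer $g>0$ and a functor $N$ from $\Gamma$ to $\aC$ or $h_k\aC$,
set
\[
\tN=\bigvee_{w\in\Gamma}\Sigma^{g|w|}N(w).
\]

\begin{prop}\label{rees}
There is an $E_\infty$ $P$-algebra $U$ with
$U_*=P_*[y_1,\ldots,y_{k+1}]$ and $|y_i|=g$, with an augmentation $U\to P$
sending each $y_i$ to zero, that has the following property. For $\aA=\aC$
and $\aA=h_k\aC$, the construction $N\mapsto\tN$ is a functor from
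$\Fun(\Gamma,\aA)$ to $U$-modules in $\aA$, compatibly with
$\aC\to h_k\aC$. The element $y_i$ acts by the structure maps of $N$ in
direction $i$. The diagram $C[w]$ is sent to $\Sigma^{g|w|}C$, with $U$
acting through the augmentation.
\end{prop}

\begin{proof}
Let $\Gamma^\delta$ be the discrete commutative monoid underlying
$\Gamma$. The restriction functor
$\Fun(\Gamma,\widehat\aA)\to\Fun(\Gamma^\delta,\widehat\aA)$ is lax
symmetric monoidal for Day convolution, since its left adjoint is
symmetric monoidal. It therefore lifts to modules over the image $U^{\rm
gr}$ of the unit, which is the constant diagram $P$. Projection to weight
zero is an augmentation $U^{\rm gr}\to P$. If a graded module $N$ is
concentrated in weight $w$, then it maps by an equivalence to the weight
$w$ part of $P\otimes_{U^{\rm gr}}N$, so it is restricted from $P$.

There is a symmetric monoidal functor $2\Z\to\aC$ that sends $j$ to
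$\Sigma^jP$, because the complex $J$-homomorphism to the Picard spectrum
of $MU$ factors through $\pi_0ku$; see \cite[\S4]{Lawson}. Composing with
$w\mapsto g|w|$ and extending by colimits gives a symmetric monoidal
functor $\Fun(\Gamma^\delta,\widehat\aA)\to\widehat\aA$, described on
objects by the formula for $\tN$. It takes graded objects of $\aA$ into
$\aA$, since $\Gamma$ is countable. Let $U$ be the image of $U^{\rm gr}$.
Every step is natural with respect to $\aC\to h_k\aC$.
\end{proof}

For $N\colon\Gamma\to\aC$, let $N^\circ$ be the cube with
$N^\circ(\emptyset)=0$ and $N^\circ(S)=N(S)$ for nonempty $S\subset T$. It
comes with a map to the cube underlying $N$. The following lemma is the
only point at which our examples leave the setting of structured modules.

\begin{lem}\label{key}
Let $N\colon\Gamma\to\aC$ be a functor and $f\colon\tcof N^\circ\to C$ a
map in $\aC$. There is a map $N\to C[T]$ in $\Fun(\Gamma,h_k\aC)$ whose
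component at $T$ is homotopic to the composite $N(T)\to\tcof N^\circ\to
C$.
\end{lem}

\begin{proof}
The diagram $C[T]$ is the right Kan extension of its underlying cube, so
it suffices to give a map of cubes. For $S\subset T$, let $Z(S)$ be the
spectrum of maps from $N(S)$ to $C$ in the envelope of $h_k\aC$. Its
homotopy groups lie in degrees $0,\ldots,k-1$. Define $Z^\circ$ similarly
from $N^\circ$. In a stable $\infty$-category, $C\mapsto C[T]$ is right
adjoint to $\tcof$. Hence the space of maps of cubes $N\to C[T]$ in
$h_k\aC$ is $\Omega^\infty\tfib Z$, and likewise for $N^\circ$.

The fiber of $Z\to Z^\circ$ is $Z(\emptyset)$, placed at the terminal
vertex of a $(k+1)$-cube. Its total fiber is
$\Sigma^{-k-1}Z(\emptyset)$, so there is an exact sequence
\[
\pi_0\tfib Z\longrightarrow\pi_0\tfib Z^\circ\longrightarrow
\pi_kZ(\emptyset)=0.
\]
The map $N^\circ\to C[T]$ adjoint to $f$ therefore extends over $N$ in
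$h_k\aC$.
\end{proof}

\section{The universal coefficient counterexample}\label{secuct}

In this section and the next, $X$ is given by Proposition~\ref{moore} with
$\ell=k$ and with exponents so large that
$e_i>2(e_1+\cdots+e_{i-1})+6$ for $1\leq i\leq k$. For integers $c_i$ and
$u$, this ensures that
\begin{equation}\label{indep}
\sum_{i=1}^kc_ie_i=u,\quad|c_i|\leq2,\quad|u|\leq6
\qquad\Longrightarrow\qquad c_1=\cdots=c_k=u=0.
\end{equation}
Set $e=e_1+\cdots+e_k$ and $g=2e+4$. Choose an even integer
$a>g(k+1)+2e+2k$, and set $m=a+g(k+1)$. Then
\begin{equation}\label{large}
a-k>2e\qquad\text{and}\qquad2(a-k)>m+2e.
\end{equation}
These constants serve only to keep unrelated classes in different degrees.

Let $Q$ be the $k$-cube obtained by tensoring the arrows
$x_i\colon\Sigma^{|x_i|}P\to P$ for $1\leq i\leq k$. Its total cofiber is
\[
L=P/x_1\otimes\cdots\otimes P/x_k,
\]
and the map $\tfib Q=\Sigma^{-k}L\to Q(\emptyset)$ is the projection onto
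the top cell. By the definition of the total fiber, this projection is
part of a map of $k$-cubes to $Q$ from the cube with $\Sigma^{-k}L$ at the
initial vertex and zero elsewhere. Regard that map as a $(k+1)$-cube,
suspend it $a$ times, and extend it by zero to a functor
$N\colon\Gamma\to\aC$. The nonzero values of $N$ are
\[
N(\emptyset)=\Sigma^{a-k}L
\qquad\text{and}\qquad
N(S\cup\{k+1\})=\Sigma^aQ(S)\quad\text{for }S\subset\{1,\ldots,k\}.
\]

We have $\tcof N^\circ=\Sigma^aL$. The unit $P\to H$ extends over each
$P/x_i$, and the product of these extensions is a map $L\to H$.
Lemma~\ref{key} and Proposition~\ref{rees} now give a map of $U$-modules
$\tN\to\Sigma^mH$ in $h_k\aC$. It is the suspended unit on the summand
$\Sigma^mP$ indexed by $T$, and it is zero on the others. Note that $\tcof
N=0$, so there is no corresponding map of cubes in $\aC$.

\begin{defn}
Let $R=U\oplus\tN$ and $M=H\oplus\Sigma^mH$ be the trivial square-zero
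extensions in $\aC$. Let $\rho$ be the composite map
\[
R=U\oplus\tN\longrightarrow U\oplus\Sigma^mH\longrightarrow
H\oplus\Sigma^mH=M
\]
of commutative algebras in $h_k\aC$. We regard $M$ as a $k$-coherent
$R$-module through $\rho$.
\end{defn}

The $E_\infty$ ring $R$ is connective and of finite type over $\Z_{(p)}$,
with $R_0=\Z_{(p)}$. We write $M_*=\Fp[\theta]/\theta^2$, where
$|\theta|=m$.

Let $B=P_*X=P_*/(x_0,\ldots,x_k)$, and let
\[
\aK=P_*\otimes_\Z\Lambda(\sigma_0,\ldots,\sigma_k),\qquad d\sigma_i=x_i,
\]
be its Koszul resolution. The element $\sigma_i$ has total degree $e_i$,
and $\omega=\sigma_1\cdots\sigma_k$ has total degree $e$. For a $P$-module
$C$, define $D(C)$ to be the mapping cone of the chain map
\[
C_*\otimes\aK\longrightarrow C_*\otimes B\longrightarrow C_*X.
\]
This is an additive functor on the homotopy category of $P$-modules. If
$C$ is a module over an algebra in that category, then $D(C)$ is a complex
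of modules over the homotopy ring of the algebra. In particular, there is
an exact triangle
\begin{equation}\label{triangle}
M_*\otimes\aK\longrightarrow M_*\lotimes_{R_*}R_*X
\longrightarrow M_*\lotimes_{R_*}D(R).
\end{equation}
The first complex has zero differential. The next lemma shows that its
class $\theta\omega$ is lost in the second, and the lemma after it shows
that the third supplies no replacement.

\begin{lem}\label{dies}
The class $\theta\omega$ maps to zero in $\Tor^{R_*}_k(M_*,R_*X)$.
\end{lem}

\begin{proof}
The inclusion $\tN_*\subset R_*$ and the $U_*$-linear unit map $P_*\to
M_*$ induce a commutative square
\[
\begin{CD}
P_*\lotimes_{U_*}(\tN_*\otimes\aK)@>>>P_*\lotimes_{U_*}\tN_*X\\
@VVV@VVV\\
M_*\otimes\aK@>>>M_*\lotimes_{R_*}R_*X.
\end{CD}
\]
The left map factors through the underived tensor product, on which it is
induced by $\rho_*$.

Compute the top row using the Koszul resolution of $P_*$ on the $y_i$. The
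resulting complexes are graded by $\Gamma$. Up to the suspension
$\Sigma^{g(k+1)}$, their parts of weight $T$ are the total complexes of
the cubes $S\mapsto N(S)_*\otimes\aK$ and $S\mapsto N(S)_*X$, with the
vertex $S$ placed in homological degree $k+1-|S|$. The vertices containing
$k+1$ span subcomplexes, on which the top map is
\[
\Sigma^m\aK'\otimes\aK\longrightarrow\Sigma^m\aK'\otimes B.
\]
Here $\aK'=P_*\otimes_\Z\Lambda(\sigma'_1,\ldots,\sigma'_k)$, with
$d\sigma'_i=x_i$, is the total complex of $\pi_*Q$. Consider the cycle
\[
z=(\sigma_1-\sigma'_1)\cdots(\sigma_k-\sigma'_k)
\]
of $\Sigma^m\aK'\otimes\aK$. The left map sets each $\sigma'_i$ to zero
and sends $z$ to $\theta\omega$. The top map sets each $\sigma_i$ to zero
and sends $z$ to $\pm\sigma'_1\cdots\sigma'_k$, which lies at the vertex
$\{k+1\}$.

By Lemma~\ref{split}, the map $N(\emptyset)_*X\to N(\{k+1\})_*X$ is
surjective. All other edges leaving $\emptyset$ have target zero. So the
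image of $z$ under the top map is a boundary, and the lemma follows from
the square.
\end{proof}

\begin{lem}\label{gap}
The complex $\Fp\lotimes_{R_*}D(R)$ has no homology in the total degrees
\[
m+e+e_I-u,\qquad I\subset\{1,\ldots,k\},\quad u\in\{0,1,2\}.
\]
Neither it nor $D(R)$ has homology in total degrees less than $a-k$.
\end{lem}

\begin{proof}
As a $P$-module, $R$ is the wedge of $\Sigma^{a-k}L$ and a free module.
Since $D(P)$ is acyclic, only the first summand contributes to the
homology of $D(R)$. The homology of $L_*\otimes\aK$ is
$B\otimes_\Z\Lambda(\sigma_1,\ldots,\sigma_k)$. By Lemma~\ref{split},
$L_*X$ is free over $B$ on classes of degrees $e_{I'}$ for
$I'\subset\{1,\ldots,k\}$, and $L_*\otimes B\to L_*X$ is the inclusion of
the summand $I'=\emptyset$. Thus the homology of $D(R)$ is a finite sum of
copies of $B$, with generators in total degrees of the form
\[
a-k+e_{I'}+\epsilon,\qquad I'\subset\{1,\ldots,k\},\quad
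\epsilon\in\{0,1\}.
\]
The $y_i$ carry the summand $N(\emptyset)$ into the free summands, and
$\tN_*$ annihilates it. So $R_*$ acts on this homology through $R_*\to
P_*\to B$. The last assertion of the lemma follows, as $R_*$ is
nonnegatively graded.

The map $R_*\to U_*$ is an isomorphism below degree $a-k$. In total
degrees below $a-k$, therefore, $\Tor^{R_*}(\Fp,B)$ agrees with
$\Tor^{U_*}(\Fp,B)$. The latter is exterior on classes of total degrees
$e_0,\ldots,e_k$ and on $k+1$ classes of total degree $g+1$.

Now filter $D(R)$ by its truncations. A total degree in which
$\Fp\lotimes_{R_*}D(R)$ has homology is either at least $2(a-k)$, or has
the form
\[
(a-k+e_{I'}+\epsilon)+(e_{I''}+\epsilon'+j(g+1))
=m+e_{I'}+e_{I''}+u'-(k+1-j)(g+1).
\]
Here $I',I''\subset\{1,\ldots,k\}$, $\epsilon'\in\{0,1\}$, $0\leq j\leq
k+1$, and $u'=1+\epsilon+\epsilon'$. The degrees in the statement lie
between $m$ and $m+2e$, so \eqref{large} excludes the first alternative.
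If $j\leq k$, the displayed degree is at most $m+2e+3-(g+1)<m$. If
$j=k+1$, we would need
\[
e+e_I-e_{I'}-e_{I''}=u+u'\in\{1,\ldots,5\},
\]
contrary to \eqref{indep}.
\end{proof}

\begin{proof}[Proof of part \textup{(a)} of the Nonexistence Theorem]
The module $M_*$ is an extension of $\Fp$ by $\Sigma^m\Fp$. By
Lemma~\ref{gap} and \eqref{large}, the complex $\Fp\lotimes_{R_*}D(R)$ has
no homology in total degrees $m+e$ and $e$. So the third term of
\eqref{triangle} has no homology in total degree $m+e$. By \eqref{indep},
the first term is spanned in this degree by $\theta\omega$.
Lemma~\ref{dies} then gives
\[
\Tor^{R_*}_{[m+e]}(M_*,R_*X)=0.
\]
On the other hand, $M_{m+e}X$ contains $H_eX$, which is nonzero by
Lemma~\ref{split}.

Since $M_*\iso\Sigma^mM_*^\vee$ as $R_*$-modules, \eqref{dual} shows that
$\Ext_{R_*}^{[e]}(R_*X,M_*)=0$ as well, whereas $M^eX$ contains
$H^eX\neq0$.
\end{proof}

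\section{The K\"unneth counterexample}\label{seckun}

To transfer the failure from a module to a ring, we adjoin many copies of
$M$ to $R$. Choose an even integer $b>m+2e$, and set $n=b+m+2e$. For
$r\geq1$, let $G$ be the wedge of $r$ copies of $\Sigma^bM$, and form the
trivial square-zero extension
\[
E=R\oplus G
\]
in $h_k\aC$. This is a connective commutative $k$-coherent ring spectrum.
Give $E_*$ and $E_*X$ an extra grading, called the \emph{level}, by placing
$R$ in level $0$ and $G$ in level $1$. Derived tensor products over $E_*$
inherit this grading.

\begin{lem}\label{levelone}
The level $1$ part of $\Tor^{E_*}_{[n]}(E_*X,E_*X)$ is zero.
\end{lem}

\begin{proof}
Write $Y=E_*X$ and $Y'=E_*\otimes\aK$, so that $D(E)$ is the cone of
$Y'\to Y$. Let $\Pi$ be the homotopy pushout of
\[
Y'\otimes_{E_*}Y\longleftarrow Y'\otimes_{E_*}Y'
\longrightarrow Y\otimes_{E_*}Y'.
\]
Since $Y'$ is a bounded complex of free modules, there is an exact
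triangle
\[
\Pi\longrightarrow Y\lotimes_{E_*}Y\longrightarrow
D(E)\lotimes_{E_*}D(E).
\]

We first show that the third term has no homology in level $1$ and total
degree $n$. The complex $D(E)$ has a subcomplex $D(G)$ with quotient
$D(R)$, and $G_*$ acts trivially on both. This filters the third term by
four pieces. The piece $D(G)\lotimes_{E_*}D(G)$ lies in levels at least
$2$. In level $1$, the homology of $D(R)\lotimes_{E_*}D(R)$ lies in total
degrees at least $b+2(a-k)$, which exceeds $n$ by \eqref{large}. Each of
the other two pieces is, in level $1$, a sum of copies of
$\Sigma^bD(M)\lotimes_{R_*}D(R)$.

By Lemma~\ref{split}, the homology of $D(M)$ is finite and lies in total
degrees $e_I+u$ and $m+e_I+u$, where $I\subset\{1,\ldots,k\}$ and
$u\in\{0,1,2\}$. Its composition factors as an $R_*$-module are shifts of
$\Fp$. To see that $\aH_{[m+2e]}(D(M)\lotimes_{R_*}D(R))=0$, it is thus
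enough to know that $\Fp\lotimes_{R_*}D(R)$ has no homology in the total
degrees
\[
m+2e-e_I-u\qquad\text{and}\qquad2e-e_I-u.
\]
Lemma~\ref{gap} gives this: for the first, use the complement of $I$, and
for the second, use $2e<a-k$.

Next, the level $1$ part of $Y'\otimes_{E_*}Y'$ is
$G_*\otimes\aK\otimes\aK$. It lies in total degrees
\[
b+e_I+e_{I'}+u\qquad\text{and}\qquad b+m+e_I+e_{I'}+u,
\]
where $I,I'\subset\{1,\ldots,k\}$ and $u\in\{0,1,2\}$. Those of the first
kind are less than $n-1$, and those of the second kind differ from $n-1$
by \eqref{indep}. By the Mayer--Vietoris sequence for $\Pi$, the group in
the statement is therefore spanned by the images of the level $1$ parts of
$\aH_{[n]}(Y\otimes_{E_*}Y')$ and $\aH_{[n]}(Y'\otimes_{E_*}Y)$. The
symmetry of the tensor product interchanges these, so we need only treat
the first.

The level $1$ part of $Y\otimes_{E_*}Y'$ is a sum of copies of
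$\Sigma^bM_*X\otimes\aK$, with zero differential, and
$M_*X=M_*\otimes_{\Fp}H_*X$. By \eqref{indep}, each copy is spanned in
total degree $n$ by $\xi\theta\otimes\omega$, where $\xi$ generates
$H_eX$. Multiplication by $\xi$ is a map of right $R_*$-modules
$\Sigma^eM_*\to M_*X$. By Lemma~\ref{dies} and naturality,
$\xi\theta\otimes\omega$ maps to zero in $\Tor^{R_*}(M_*X,R_*X)$, and
hence in $\Tor^{E_*}(E_*X,E_*X)$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)} of the Nonexistence Theorem]
In levels at least $2$, the groups $\Tor^{E_*}(E_*X,E_*X)$ lie in total
degrees at least $2b>n$. Together with Lemma~\ref{levelone}, this gives
\[
\Tor^{E_*}_{[n]}(E_*X,E_*X)\iso\Tor^{R_*}_{[n]}(R_*X,R_*X).
\]
The right side does not depend on $r$. It is finite because $R_*$ is
connected and of finite type, and $R_*X$ is nonnegatively graded and
finite in each degree. The finite group $E_n(X\sma X)$ contains $r$ copies
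of $H_{2e}(X\sma X)\neq0$. We may therefore fix $r$ so large that
\begin{equation}\label{ineq}
\bigl|\Tor^{E_*}_{[n]}(E_*X,E_*X)\bigr|<\bigl|E_n(X\sma X)\bigr|.
\end{equation}

It remains to alter $E$ in high degrees so that its homotopy is finitely
generated and the $\Ext$ inequality holds too. Since $X$ is connective,
neither side of \eqref{ineq} changes under a map of connective ring
spectra that is an equivalence on $\tau_{\leq n}$. Postnikov truncation is
lax symmetric monoidal on connective spectra, so $E'=\tau_{\leq n}E$ is
again a commutative $k$-coherent ring spectrum.

Let $\bI$ be the Anderson dual of the sphere with respect to $\Z_{(p)}$
\cite{Yosimura}. There is a natural exact sequence
\[
0\to\Ext(\pi_{j-1}W,\Z_{(p)})\to[W,\Sigma^j\bI]
\to\Hom(\pi_jW,\Z_{(p)})\to0,
\]
and $W\to F(F(W,\bI),\bI)$ is an equivalence when each $\pi_jW$ is a
finitely generated $\Z_{(p)}$-module. Choose an even integer $c>2n+1$, and
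form in $h_k\Sp$ the trivial square-zero extension
\[
E''=E'\oplus\Sigma^cF(E',\bI).
\]
The added summand has finitely generated homotopy, all in degrees above
$n$. So $E''$ is connective, $E''_*$ is finitely generated over
$\Z_{(p)}$, and $E''$ satisfies \eqref{ineq}.

Projection followed by evaluation on the unit is a map
$E''\to\Sigma^c\bI$. The corresponding map of modules
$E''\to\Sigma^cF(E'',\bI)$ is the wedge of the double duality map of $E'$
and the identity of $\Sigma^cF(E',\bI)$, so it is an equivalence. For a
finite $p$-torsion spectrum $W$, the groups $E''_jW$ are finite, and we
get an isomorphism of $E''_*$-modules
\[
(E'')^{-*}W\iso\Sigma^{c-1}(E''_*W)^\vee.
\]
Apply this to $W=X$ and $W=X\sma X$, and put $n'=n-c+1$. By \eqref{dual},
the groups $\Ext^{[n']}_{E''_*}(E''_*X,(E'')^{-*}X)$ and
$(E'')^{n'}(X\sma X)$ are the Pontryagin duals of the two groups in
\eqref{ineq} for $E''$. Thus $E''$ has all of the required properties.
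\end{proof}

\section{Optimality of the dimension bound}\label{secopt}

The example in this section fails for the opposite reason: its
$\sE^2$-term contains a class that is absent from the target and that no
differential can remove. We discard the choices of Section~\ref{secuct}.
Take $g=2$, and let $X$ be given by Proposition~\ref{moore} with
$\ell=2k$.

Let $A$ be the quotient of $P$ by all of the polynomial generators other
than $v_1,\ldots,v_{2k}$, so that $A_*=\Z_{(p)}[v_1,\ldots,v_{2k}]$. By
\cite[\S3]{Angeltveit}, the quotient of an even $E_\infty$ ring by a
regular sequence admits the structure of an $A_\infty$ algebra over that
ring; we fix one on $A$. The module $A_*X=A_*/(x_0,\ldots,x_{2k})$ is
finite and evenly graded. Let $\mu$ be its top degree, and put
\[
L=P/x_0\otimes\cdots\otimes P/x_{k-1},\qquad L'=L\otimes A,\qquad
\nu=\mu+e_0+\cdots+e_{k-1}.
\]
By Lemma~\ref{split}, the top nonzero degree of $L'_*X$ is $\nu$.

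For $i\in T$, set $z_i=x_{k-1+i}$. Every subsequence of the $z_i$ is
regular on $L'_*=A_*/(x_0,\ldots,x_{k-1})$. Put $c_S=\sum_{i\in S}|z_i|$
and $c=c_T$. Let $Q$ be the $(k+1)$-cube obtained by tensoring the arrows
$z_i\colon\Sigma^{|z_i|}P\to P$, and define $N\colon\Gamma\to\aC$ by
\[
N(w)=\Sigma L\otimes Q(\supp w).
\]
Thus $N(S)=\Sigma^{1+c-c_S}L$ for $S\subset T$.

For a proper subset $S$ of $T$, let $C(S)$ be the total cofiber of the
restriction of $N$ to the subsets of $S$. There is a canonical map $N\to
C(S)[S]$ in $\Fun(\Gamma,\aC)$. Let $C(T)=\tcof N^\circ$.
Lemma~\ref{key}, applied to the identity, gives a map $N\to C(T)[T]$ in
$\Fun(\Gamma,h_k\aC)$. By Proposition~\ref{rees}, these assemble into a
map of $U$-modules
\[
\delta\colon\tN\longrightarrow C=\bigvee_{S\subset T}\Sigma^{2|S|}C(S)
\]
in $h_k\aC$, where $U$ acts on $C$ through $P$. A triangular matrix
algebra is a trivial square-zero extension of the product of its diagonal
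entries. So $\delta$ induces a map
\[
R=\begin{pmatrix}U&\tN\otimes A\\0&A\end{pmatrix}\longrightarrow
\begin{pmatrix}P&C\otimes A\\0&A\end{pmatrix}=R'
\]
of algebras in $h_k\aC$, both of which come from connective $A_\infty$
algebras. Let $M=P\vee(C\otimes A)$ be the first row of $R'$. It is a
right $R'$-module, and hence a $k$-coherent right $R$-module. Write
$\varepsilon_1,\varepsilon_2\in R_0$ for the diagonal idempotents, and set
$q=3k+3+c$.

\begin{lem}\label{resolution}
There is a splitting of right $R_*$-modules $M_*\iso M'\oplus M''$, where
$M'$ is resolved by the Koszul complex of $y_1,\ldots,y_{k+1}$ acting on
$\varepsilon_1R_*$, and $M''$ is resolved by the Koszul complex of
$x_0,\ldots,x_{k-1}$ acting on $\Sigma^q\varepsilon_2R_*$. In particular,
$M_*$ has projective dimension at most $k+1$.
\end{lem}

\begin{proof}
Let $V=\pi_*(\tN\otimes A)$, so that $\varepsilon_1R_*=U_*\oplus V$. The
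Koszul complex of the $y_i$ on $V$ is graded by $\Gamma$. In a weight with
some coordinate $w_i\geq2$ it is acyclic, because its maps in direction
$i$ are isomorphisms. In weight $S\subset T$, it is a suspension of the
Koszul complex of $\{z_i\}_{i\in S}$ on $L'_*$, which has homology only in
homological degree zero. Hence the Koszul complex on $\varepsilon_1R_*$
resolves
\[
M'=P_*\oplus V/(y_1,\ldots,y_{k+1})V.
\]

The map induced by $\delta$ on homotopy factors through
$V/(y_1,\ldots,y_{k+1})V$. In each weight $S\neq T$, it identifies this
quotient with $\pi_*(\Sigma^{2|S|}C(S)\otimes A)$, by regularity of the
$z_i$. In weight $T$, there is a cofiber sequence
\[
\Sigma^kN(\emptyset)\otimes A\longrightarrow C(T)\otimes A
\longrightarrow(\tcof N)\otimes A.
\]
The homotopy of the last term is $\Sigma L'_*/(z_1,\ldots,z_{k+1})$, and
$\delta$ provides a section of the second map on homotopy groups.
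Therefore
\[
\pi_*(C\otimes A)\iso V/(y_1,\ldots,y_{k+1})V\oplus\Sigma^qL'_*
\]
as right $A_*$-modules. The summand $M''=\Sigma^qL'_*$ is an
$R_*$-submodule of $M_*$, on which $R_*$ acts through
$A_*=\varepsilon_2R_*$. Its complement $M'$ is also a submodule, being the
image of $\varepsilon_1R_*$.
\end{proof}

\begin{proof}[Proof of the Optimality Theorem]
Set $n=q+\nu+1=3k+4+c+\nu$. This number is even, since $\nu\equiv k\pmod2$.
We examine $\Tor^{R_*}(M_*,R_*X)$ in total degrees $n-1$, $n$, and $n+1$,
using the resolutions of Lemma~\ref{resolution}. The $x_i$ act as zero on
all of the $X$-homology groups that occur.

The summand $M''$ contributes
$\Sigma^qA_*X\otimes_\Z\Lambda(\sigma_0,\ldots,\sigma_{k-1})$, where
$\sigma_i$ has filtration $1$ and total degree $e_i$. Its top total degree
is $q+\nu=n-1$, and in that degree it lies in filtration $k$.

The summand $M'$ contributes the Koszul homology of the $y_i$ on
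$U_*X\oplus(\tN\otimes A)_*X$. From $U_*X$ we get $P_*X$, which lies in
filtration zero and in even degrees. On $(\tN\otimes A)_*X$, the complex
is acyclic in weights that are not subsets of $T$, and it has zero
differential in the remaining weights. Its homology is thus the sum, over
pairs $S'\subset S\subset T$, of the groups
\[
\Sigma^{2|S|}(N(S')\otimes A)_*X=\Sigma^{2|S|+1+c-c_{S'}}L'_*X,
\]
placed in filtration $|S|-|S'|$. The top total degree of this summand is
\[
n-3(k+1-|S|)-\sum_{i\in S'}(|z_i|+1).
\]
For $(S',S)=(\emptyset,T)$, this degree is $n$ and the filtration is
$k+1$. For every other pair the degree is at most $n-3$.

We conclude that $\Tor^{R_*}(M_*,R_*X)$ is zero in total degree $n+1$ and
is concentrated in filtrations $k$ and $k+1$ in total degree $n-1$. In
total degree $n$, it is the sum of the finite group $P_nX$ in filtration
zero and a nonzero finite group in filtration $k+1$. In particular, the
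projective dimension of $M_*$ is exactly $k+1$. A differential $d^r$ with
$r\geq2$ lowers filtration by at least two, so no differential can enter
or leave total degree $n$. In any spectral sequence with this
$\sE^2$-term, $\sE^\infty$ therefore has order greater than $|P_nX|$ in
total degree $n$.

On the other hand, the usual filtration of a total cofiber gives
$(C\otimes A)\sma X$ a finite filtration with quotients
\[
\Sigma^{3|S|-|S'|}(N(S')\otimes A)\sma X,\qquad(S',S)\neq(\emptyset,T).
\]
The omitted pair corresponds to the vertex deleted from $N^\circ$. By the
computation just made, these quotients have homotopy only in degrees at
most $n-3$. Hence $M_nX=P_nX$, and the spectral sequence does not exist.

For the last assertion, take the Brown--Comenetz dual
$F(M,\bI_{\Q/\Z})$. It is a left $R'$-module, hence a $k$-coherent left
$R$-module, and its homotopy is $M_*^\vee$. Dualizing the resolutions of
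Lemma~\ref{resolution} and using \eqref{dual} shows that $M_*^\vee$ has
injective dimension $k+1$. Both the $\sE_2$-term and the target of the
proposed $\Ext$ spectral sequence are Pontryagin dual to those above. Once
more no differential meets total degree $n$, and the orders disagree.
\end{proof}

\appendix

\section{Generalized Moore spectra}

Finite spectra with $BP$-homology of the form
$BP_*/(p,v_1^{a_1},\ldots,v_\ell^{a_\ell})$ are a standard product of the
periodicity theorem; see \cite[\S4]{HoveyStrickland}.
Proposition~\ref{moore} asks in addition for a description of $P\sma X$ as
a $P$-module, so we include the argument.

We use two published results. The first is the theorem of Hopkins and
Smith \cite[Theorem~9]{HopkinsSmith} that a finite $p$-local spectrum of
type $\ell\geq1$ has a self-map of positive degree inducing an isomorphism
in $K(\ell)$-homology. The second is the theorem of Landweber
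\cite{Landweber} that the primitives of the comodule
$BP_*/(p,v_1,\ldots,v_{\ell-1})$ are $\Fp[v_\ell]$.

\begin{proof}[Proof of Proposition~\ref{moore}]
For $\ell=0$, take the mod $p$ Moore spectrum. Suppose that $X'$ has been
constructed for $\ell-1$, with $BP_*X'=BP_*/(x_0,\ldots,x_{\ell-1})$. Then
$X'$ has type $\ell$. Let $f$ be a self-map given by the periodicity
theorem. Since $P\sma X'$ is a finite cell $P$-module, any graded self-map
of it that is zero on homotopy groups is nilpotent, by induction on the
cells (the ghost lemma of \cite{Christensen}).

The map $BP_*f$ is multiplication by a primitive element $z$. If $z$ were
nilpotent, then $P\sma f$ would be nilpotent, which is impossible because
$K(\ell)_*(P\sma f)$ is an automorphism of a nonzero group. The kernel of
\[
BP_*X'\longrightarrow BP_*/(p,v_1,\ldots,v_{\ell-1})
\]
is a nilpotent ideal. By Landweber's theorem, $z$ is thus the sum of a
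nilpotent element and a power of $v_\ell$ multiplied by a unit of $\Fp$.
As $BP_*X'$ has characteristic $p$, replacing $f$ by $f^{(p-1)p^j}$ for
large $j$ allows us to assume that $z$ is a positive power of $v_\ell$.

The graded endomorphism ring of the $P$-module $P\sma X'$ has
characteristic $p$, because multiplication by $p$ is null on $P/p$. In
this ring $z$ is central, and $\phi=P\sma f-z$ is nilpotent since it is
zero on homotopy groups. For all large $j$, it follows that
\[
P\sma f^{p^j}=z^{p^j}+\phi^{p^j}=z^{p^j}.
\]
Set $x_\ell=z^{p^j}$, and let $X$ be the cofiber of $f^{p^j}$. Then $P\sma
X\simeq(P\sma X')\otimes P/x_\ell$ and $BP_*X=BP_*/(x_0,\ldots,x_\ell)$.
The exponent of $x_\ell$ can be made as large as desired by increasing $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdamsLectures}
J.~F. Adams, \emph{Lectures on generalised cohomology}, Category Theory,
Homology Theory and their Applications III, Lecture Notes in Math., vol.~99,
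Springer, 1969, pp.~1--138.

\bibitem{AdamsBlue}
J.~F. Adams, \emph{Stable homotopy and generalised homology}, University
of Chicago Press, 1974.

\bibitem{Angeltveit}
V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of
$A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008), 987--1032.

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Vector bundles and the K\"unneth formula}, Topology
\textbf{1} (1962), 245--248.

\bibitem{BrownComenetz}
E.~H. Brown, Jr. and M.~Comenetz, \emph{Pontrjagin duality for generalized
homology and cohomology theories}, Amer. J. Math. \textbf{98} (1976),
1--27.

\bibitem{Christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms,
ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{EKMM}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May, \emph{Rings,
modules, and algebras in stable homotopy theory}, Math. Surveys Monogr.,
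vol.~47, Amer. Math. Soc., 1997.

\bibitem{HopkinsSmith}
M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory
II}, Ann. of Math. (2) \textbf{148} (1998), 1--49.

\bibitem{HoveyStrickland}
M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and
localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem{Landweber}
P.~S. Landweber, \emph{Annihilator ideals and primitive elements in
complex bordism}, Illinois J. Math. \textbf{17} (1973), 273--284.

\bibitem{Lawson}
T.~Lawson, \emph{Adjoining roots in homotopy theory}, arXiv:2002.01997.

\bibitem{LewisMandell}
L.~G. Lewis, Jr. and M.~A. Mandell, \emph{Equivariant universal
coefficient and K\"unneth spectral sequences}, Proc. London Math. Soc. (3)
\textbf{92} (2006), 505--544.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170,
Princeton University Press, 2009.

\bibitem{HA}
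J.~Lurie, \emph{Higher algebra}, book manuscript, 2017.

\bibitem{Rotation}
J.~Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint,
2015.

\bibitem{Raptis}
G.~Raptis, \emph{Higher homotopy categories, higher derivators, and
$K$-theory}, Forum Math. Sigma \textbf{10} (2022); arXiv:1910.04117.

\bibitem{RobTor}
A.~Robinson, \emph{Derived tensor products in stable homotopy theory},
Topology \textbf{22} (1983), 1--18.

\bibitem{RobExt}
A.~Robinson, \emph{Spectra of derived module homomorphisms}, Math. Proc.
Cambridge Philos. Soc. \textbf{101} (1987), 249--257.

\bibitem{Yosimura}
Z.~Yosimura, \emph{Universal coefficient sequences for cohomology theories
of CW-spectra}, Osaka J. Math. \textbf{12} (1975), 305--323.

\end{thebibliography}

\end{document}
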